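\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\KOMAoptions{abstract=true,DIV=12}
\setenumerate[1]{label={(\roman*)},itemsep=0pt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\hs}{\hat\sigma}

\title{Optimal Bounds on the Entropy Numbers of Arbitrary Diagonal Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the entropy numbers of the diagonal operator $D_\sigma:\ell_p\to\ell_q$, $p\neq q$, for every non-increasing sequence $\sigma$, without any regularity or decay assumption. The constants do not depend on $\sigma$, and they are absolute if $p,q\geq 1$. For $p>q$ it follows that an upper bound of Fischer is always optimal. For $p<q$ we characterize the sequences for which the volume bound is optimal. The case $p<q$ is derived from a formula for diagonal operators between arbitrary symmetric quasi-Banach sequence spaces. This formula also gives the duality of entropy numbers for such operators in the Banach case.
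\end{abstract}

\section{Introduction and Main Results}

Many compactness questions in analysis, probability, and statistics reduce to diagonal operators once a suitable basis has been chosen. Their entropy numbers are therefore a basic tool in the study of eigenvalues, of embeddings of function spaces, and of small deviations, see e.g.\ \cite{CS,ET}. In this article we compute these numbers up to constant factors.

Throughout, $\sigma=(\sigma_k)_{k\geq1}$ is a non-zero sequence with $\sigma_1\geq\sigma_2\geq\dots\geq0$, and $D_\sigma x\coloneqq(\sigma_kx_k)_{k\geq1}$. If $D_\sigma$ is bounded between two real sequence spaces $E$ and $F$ with closed unit balls $B_E$ and $B_F$, its $n$-th entropy number is
\[
\eps_n(D_\sigma)\coloneqq\inf\bigl\{\eps>0:\ D_\sigma B_E\text{ is covered by $n$ translates of }\eps B_F\bigr\}.
\]
For $E=F=\ell_p$, Gordon, K\"onig, and Sch\"utt \cite[Proposition~1.7]{GKS} showed that $\eps_n(D_\sigma)$ is of the order of
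\begin{equation}\label{eq:t}
t_n\coloneqq\sup_{k\geq1}\Bigl(\frac{\sigma_1\cdots\sigma_k}{n}\Bigr)^{1/k},
\end{equation}
whatever $\sigma$ is. For $D_\sigma:\ell_p\to\ell_q$ with $p\neq q$, matching bounds have been available only under conditions on $\sigma$, see \cite{K05,K08,EN14,Fi}. Our first two theorems remove all such conditions. We write $x_n\preccurlyeq y_n$ if $x_n\leq Cy_n$ for some $C$ and all $n$, and $x_n\asymp y_n$ if the reverse relation holds as well.

\begin{thm}[Case $p<q$]\label{thm:less}
Let $0<p<q\leq\infty$ and $1/p=1/q+1/s$. For real $x\geq1$ and integers $m\geq1$ put
\[
v(x)\coloneqq\sup_{k\geq1}k^{-1/s}\Bigl(\frac{\sigma_1\cdots\sigma_k}{x}\Bigr)^{1/k},
\qquad
w_m\coloneqq\sup_{j\geq m}\,\sigma_j\min\Bigl\{1,\frac{\log_2(2j/m)}{m}\Bigr\}^{1/s}.
\]
Then $D_\sigma:\ell_p\to\ell_q$ satisfies
\begin{equation}\label{eq:less}
\eps_n(D_\sigma)\asymp\min_{0\leq m\leq\log_2n}\max\bigl\{w_{m+1},\,v(2^{-m}n)\bigr\}
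\end{equation}
with constants that depend only on $\min\{1,p\}$.
\end{thm}

In \eqref{eq:less}, $m$ bits are spent on locating the large coordinates of a vector and the remaining bits on a covering of volumetric size. Example~\ref{ex} shows that the competition between the two terms cannot be ignored.

\begin{thm}[Case $p>q$]\label{thm:greater}
Let $0<q<p\leq\infty$, $1/q=1/p+1/r$, $\gamma\coloneqq\min\{1,q\}$, and $\sigma\in\ell_r$. With $t_n$ from \eqref{eq:t} put
\[
T_n\coloneqq\Bigl(\sum_{i=1}^\infty\min\{\sigma_i,t_n\}^r\Bigr)^{1/r}.
\]
Then $D_\sigma:\ell_p\to\ell_q$ satisfies
\begin{equation}\label{eq:greater}
e^{-1/\gamma}\,T_n\leq\eps_n(D_\sigma)\leq6^{1/\gamma}\,T_n\qquad\text{for all }n\geq1.
\end{equation}
Moreover, with $\tau_k\coloneqq(\sum_{i\geq k}\sigma_i^r)^{1/r}$ we have
\begin{equation}\label{eq:fischer}
\sup_{k\geq1}\biggl(\frac{(\tau_k+k^{1/r}\sigma_1)\cdots(\tau_k+k^{1/r}\sigma_k)}{n}\biggr)^{1/k}\leq2e^{1/r}\,T_n.
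\end{equation}
\end{thm}

For strictly positive $\sigma$, the left-hand side of \eqref{eq:fischer} is the upper bound on $\eps_n(D_\sigma)$ obtained in \cite[Theorem~1.2]{Fi}. Hence that bound is optimal for all sequences to which it applies. For $p<q$ we can say exactly when the classical volume bound $v(n)$ gives the right order.

\begin{cor}[Conditions on $\sigma$]\label{cor:cond}
In the setting of Theorem~\ref{thm:less} the following holds.
\begin{enumerate}
\item We have $\eps_n(D_\sigma)\asymp v(n)$ if and only if there is a constant $C$ with
\begin{equation}\label{eq:vol}\tag{VOL}
\sigma_j\min\{k,\log_2(2j/k)\}^{1/s}\leq C\sigma_k\qquad\text{for all }k\leq j.
\end{equation}
\item If $\sigma_k\asymp\sigma_{2k}$, then $\eps_n(D_\sigma)\asymp w_{\lfloor\log_2n\rfloor+1}$.
\end{enumerate}
\end{cor}

Theorem~\ref{thm:less} is a special case of a result that does not depend on the structure of $\ell_p$. We call a quasi-Banach space $E\subseteq\R^\N$ \emph{symmetric} if $\|(1,0,0,\dots)\|_E=1$ and if $\|x\|_E\leq\|y\|_E$ whenever $\#\{i:|x_i|>t\}\leq\#\{i:|y_i|>t\}$ for all $t>0$. Here $\|x\|_E\coloneqq\infty$ for $x\notin E$. Orlicz and Lorentz sequence spaces are examples. Let $\varphi_E(k)$ be the quasi-norm of a vector consisting of $k$ ones. For two symmetric spaces $E$ and $F$ the volume term becomes
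\[
v(x)\coloneqq\sup_{k\geq1}\rho_k\Bigl(\frac{\sigma_1\cdots\sigma_k}{x}\Bigr)^{1/k},
\qquad\rho_k\coloneqq\frac{\varphi_F(k)}{\varphi_E(k)}.
\]
To define the other term, let $\Lambda$ be the set of pairs of integers $\lambda=(\nu,\mu)$ with $0\leq\mu\leq\nu$. We call them \emph{cells}, and we assign to cells and to sets $S\subseteq\Lambda$ the \emph{costs}
\[
\chi(\lambda)\coloneqq2^\mu(\nu-\mu+1),\qquad\chi(S)\coloneqq\sum_{\lambda\in S}\chi(\lambda).
\]
A cell stands for $2^\mu$ coordinates among $2^\nu$, and its cost is about the number of bits needed to locate them. For $\xi\in\R^\Lambda$ let $\|\xi\|_E$ be the quasi-norm of a sequence in which each $\xi_\lambda$ is repeated $2^\mu$ times. With $\hs_\lambda\coloneqq\sigma_{2^\nu}$ and pointwise products, we define for integers $m\geq0$ the sparse approximation error
\[
\Omega_m\coloneqq\sup_{\|\xi\|_E\leq1}\ \min_{\chi(S)\leq m}\bigl\|\hs\,\xi\,\one_{\Lambda\setminus S}\bigr\|_F.
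\]

\begin{thm}[Symmetric Spaces]\label{thm:sym}
Let $E$ and $F$ be symmetric spaces, both satisfying $\|x+y\|\leq\kappa(\|x\|+\|y\|)$, and let $D_\sigma:E\to F$ be bounded. Then
\[
\eps_n(D_\sigma)\asymp\min_{0\leq m\leq\log_2n}\max\bigl\{\Omega_m,\,v(2^{-m}n)\bigr\}
\]
with constants that depend only on $\kappa$.
\end{thm}

For a concrete pair of spaces $\Omega_m$ still has to be evaluated, and Lemma~\ref{lem:w} does this for $\ell_p$ and $\ell_q$ with $p<q$. The next result needs no such evaluation. In it, $E'$ denotes the K\"othe dual of $E$.

\begin{cor}[Duality]\label{cor:dual}
Let $E$ and $F$ be symmetric Banach spaces with the Fatou property, and let $D_\sigma:E\to F$ be bounded. Then $\eps_n(D_\sigma:F'\to E')\asymp\eps_n(D_\sigma:E\to F)$ with absolute constants.
\end{cor}

We now describe how these results relate to earlier work. For $p<q$, K\"uhn \cite{K05} found the order of $\eps_n(D_\sigma)$ for three classes of sequences of polynomial or logarithmic type, all of which satisfy $\sigma_k\asymp\sigma_{2k}$. Fischer \cite[Theorem~1.1]{Fi} proved $\eps_n(D_\sigma)\asymp v(n)$ when $\sigma_kb^k$ is almost decreasing for some $b>1$. Condition \eqref{eq:vol} is much weaker, since it already holds if $\sigma_kk^\alpha$ is almost decreasing for some $\alpha>0$. For instance, it covers $\exp(-ak^\theta)$ with $0<\theta<1$ and $\exp(-a\log^\theta k)$ with $\theta>1$, where $a>0$.

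The quantity $w_m$ goes back to Edmunds and Netrusov \cite[Section~3]{EN14}. Their last theorem gives $\eps_{2^{m-1}}(D_\sigma)\asymp w_m$ in dimensions between $2m$ and $2^m$, provided that $\sigma_1\leq2\sigma_m$. Part~(ii) of Corollary~\ref{cor:cond} is close to this result, and we include it mainly to show how \eqref{eq:less} is evaluated. The new point in Theorem~\ref{thm:less} is that $\sigma_1,\dots,\sigma_m$ are unrestricted.

For $p>q$, optimal bounds were known under $\tau_k\asymp\tau_{2k}$ \cite{K08} and under $\tau_k\preccurlyeq k^{1/r}\sigma_k$ \cite{Fi}. Optimality in the remaining cases was left open in \cite{Fi}. In a different direction, Allard and B\"olcskei \cite{AB} study the leading constant of the metric entropy for regularly varying $\sigma$. We do not address such constants.

Symmetric spaces were first considered by Sch\"utt \cite{Sch}. The entropy numbers of the identity between finite-dimensional symmetric spaces are known from \cite{Sch,EN98,Ka}, see \cite{PSV} for an account in terms of sparse approximation. Kaewtem and Netrusov \cite{KN} treat diagonal operators between Orlicz spaces under conditions on the diagonal and on the Orlicz functions. We are not aware of an earlier formula for arbitrary $\sigma$, $E$, and $F$. Duality of entropy numbers, with a change of $\log n$ by a constant factor, holds if one of the spaces is Hilbertian \cite{AMS} or $K$-convex \cite{AMST}, while the preprint \cite{OAI} gives counterexamples for general spaces. Corollary~\ref{cor:dual} needs no $K$-convexity and keeps the same $n$ on both sides.

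Several ingredients of the proofs are known. Coverings are built from sparse approximations as in \cite{EN98,Te}. Our lower bound combines the usual volume argument with a multiscale version of the coding argument in \cite{EN98,K01}. The upper bound in \eqref{eq:greater} uses the packing argument of \cite{GKS}, and the truncation at $t_n$ is an analogue of reverse water-filling in rate distortion theory \cite[Chapter~10]{CT}. The main difficulty is that the combinatorial arguments lose a constant factor in the number of bits, which is not affordable for general $\sigma$. Lemma~\ref{lem:dich} converts this loss into a constant factor in the radius.

\section{Proofs}

We work in the setting of Theorem~\ref{thm:sym} and begin with some elementary facts. Unless stated otherwise, $c,C>0$ depend only on $\kappa$ and may change from line to line. Put $\beta\coloneqq\log_2(2\kappa)$. Repeating every entry of $y$ twice gives a sum of two vectors with the same quasi-norm as $y$. Hence, in both spaces and for integers $d\geq0$,
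\begin{equation}\label{eq:dil}
\#\{i:|x_i|>t\}\leq2^d\,\#\{i:|y_i|>t\}\ \text{ for all }t>0\quad\Longrightarrow\quad\|x\|\leq(2\kappa)^d\|y\|.
\end{equation}
In particular, for $1\leq k\leq j$ and $\varphi\in\{\varphi_E,\varphi_F\}$,
\begin{equation}\label{eq:fund}
\varphi(k)\leq\varphi(j)\leq(2j/k)^\beta\varphi(k),
\qquad
e^{-\beta j}\leq(\rho_j/\rho_k)^k\leq e^{\beta j},
\end{equation}
where the second statement uses $(2j/k)^k\leq e^j$. Since $\chi(\nu,\mu)\geq\nu+1$, only finitely many sets $S$ have $\chi(S)\leq m$. Moreover,
\begin{equation}\label{eq:cost}
\sum_{\mu=0}^\nu\chi(\nu,\mu)\leq4\cdot2^\nu,
\qquad
\prod_{\lambda\in\Lambda}\bigl(1+2^{-\theta\chi(\lambda)}\bigr)<\infty\quad\text{for all }\theta>0.
\end{equation}
We write $\Delta_\nu\coloneqq\{2^\nu,\dots,2^{\nu+1}-1\}$. For $\eps>0$ let $\cN(\eps)$ be the least number of translates of $\eps B_F$ that cover $D_\sigma B_E$, and put
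\[
V_k(\eps)\coloneqq\prod_{i=1}^k\frac{\rho_k\sigma_i}{\eps},\qquad
V(\eps)\coloneqq\sup_{k\geq0}V_k(\eps),\qquad
M(\eps)\coloneqq\min\{m\geq0:\Omega_m\leq\eps\},
\]
where $V_0\coloneqq1$ and $\min\emptyset\coloneqq\infty$. The functions $\cN$, $V$, and $M$ are non-increasing and may be infinite. For $x\geq1$ we have $V(\eps)\leq x$ if and only if $v(x)\leq\eps$.

The first lemma is known from \cite{EN98}. We include a short proof.

\begin{lem}\label{lem:cubes}
The set $\{x\in\R^k:\|x\|_E\leq1\}$ is covered by at most $C^k$ cubes of side length $2/\varphi_E(k)$. The same holds for $F$.
\end{lem}

\begin{proof}
The $i$-th largest modulus of an entry of $x$ is at most $1/\varphi_E(i)$. Round $\varphi_E(k)x$ towards zero to obtain $z\in\Z^k$. By \eqref{eq:fund} and $k^k\leq e^kk!$,
\[
\prod_{i=1}^k(1+|z_i|)\leq\prod_{i=1}^k2(2k/i)^\beta\leq R^k,\qquad R\coloneqq2(2e)^\beta.
\]
The number of such $z$ is at most $R^{2k}\bigl(\sum_{l\in\Z}(1+|l|)^{-2}\bigr)^k\leq(3R^2)^k$.
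\end{proof}

\begin{lem}\label{lem:gain}
If $\rho_j\sigma_j\geq\eps$ and $R\geq1$, then $V\bigl(e^{-\beta}\eps/R\bigr)\geq R^j\,V(\eps)$.
\end{lem}

\begin{proof}
Let $k\geq0$ and $l\coloneqq\max\{k,j\}$. Then $V_l(\eps)\geq e^{-\beta l}V_k(\eps)$. This is trivial for $k\geq j$. For $k<j$ we drop the last $j-k$ factors of $V_j(\eps)$, which are at least $1$, and apply \eqref{eq:fund}. Consequently, $V_l(e^{-\beta}\eps/R)=(e^\beta R)^lV_l(\eps)\geq R^jV_k(\eps)$.
\end{proof}

\subsection{Entropy Bounds}

The next two lemmas bound $\cN$ from both sides by $V$ times an exponential function of $M$, with different bases.

\begin{lem}[Lower Bound]\label{lem:lower}
There are $c>0$ and $C_1\geq1$ such that, for all $\eps>0$,
\[
\cN(c\eps)\geq V(\eps)\max\bigl\{1,\ C_1^{-1}2^{M(\eps)/128}\bigr\}.
\]
\end{lem}

\begin{proof}
Fix $k\geq0$ with $V_k(\eps)>0$. Let $X'$ be a random vector whose first $k$ coordinates are independent and uniform on $[-1/\varphi_E(k),1/\varphi_E(k)]$ and whose other coordinates vanish. Then $\|X'\|_E\leq1$. For $y\in F$ let $H_y$ be the event that the restriction of $D_\sigma X'-y$ to the first $k$ coordinates has $F$-quasi-norm at most $c\eps$. Lemma~\ref{lem:cubes} and a comparison of volumes give
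\begin{equation}\label{eq:head}
\mathbb P(H_y)\leq(Cc)^k/V_k(\eps).
\end{equation}
For $c\leq1/C$ a union bound yields $\cN(c\eps)\geq V_k(\eps)$, which proves the first bound. It also settles the case $M(\eps)=0$.

Now let $0\leq m<M(\eps)$. There is a $\xi\geq0$ with $\|\xi\|_E\leq1$ and
\begin{equation}\label{eq:bad}
\|\hs\,\xi\,\one_{\Lambda\setminus S}\|_F>\eps\qquad\text{whenever }\chi(S)\leq m.
\end{equation}
Let $\nu_0$ be the least integer with $\nu_0\geq8$ and $2^{\nu_0-1}>k$, and let $S_0$ be the set of cells with $\nu<\nu_0$. By \eqref{eq:cost} we have $\chi(S_0)\leq4\cdot2^{\nu_0}\leq1024+16k$. To each cell $\lambda=(\nu,\mu)\notin S_0$ we assign $r_\lambda\coloneqq\lceil2^{\mu-4}\rceil$ groups of $b_\lambda\coloneqq2^{\lfloor(\nu-\mu)/2\rfloor}$ coordinates in $\Delta_{\nu-1}$. All groups can be chosen disjoint, because for $\nu\geq8$
\[
\sum_{\mu=0}^\nu(2^{\mu-4}+1)\,2^{(\nu-\mu)/2}\leq4\,(2^{\nu-4}+2^{\nu/2})\leq2^{\nu-1}.
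\]
Every coordinate $i$ in a group of $\lambda$ satisfies $i>k$ and $\sigma_i\geq\hs_\lambda$.

We define a second random vector $X''$. In each group of $\lambda$ choose one coordinate and one integer $l\in\{1,\dots,16\}$ uniformly at random, and put the value $l\xi_\lambda/16$ at this coordinate. All other coordinates of $X''$ vanish. The choices are independent of each other and of $X'$. Since $r_\lambda\leq2^\mu$, we have $\|X''\|_E\leq1$, and hence $X\coloneqq X'+X''$ satisfies $\|X\|_E\leq2\kappa$.

Fix $y\in F$. We call a group of $\lambda$ \emph{hit} if $|\sigma_iX_i-y_i|<\hs_\lambda\xi_\lambda/32$ for all $i$ in the group. Two different choices in the group lead to values of $\sigma_iX_i$ that differ by at least $\hs_\lambda\xi_\lambda/16$ for some $i$. Thus at most one of the $16b_\lambda$ choices is a hit. Let $S$ be the random set of cells $\lambda\notin S_0$ for which at least half of the groups are hit. The events $\{\lambda\in S\}$ are independent, and $4b_\lambda\geq2^{(\nu-\mu+1)/2}$ gives
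\[
\mathbb P(\lambda\in S)\leq2^{r_\lambda}(16b_\lambda)^{-r_\lambda/2}=(4b_\lambda)^{-r_\lambda/2}\leq2^{-\chi(\lambda)/64}.
\]
Markov's inequality for $2^{\chi(S)/128}$ and \eqref{eq:cost} imply
\begin{equation}\label{eq:tail}
\mathbb P\bigl(\chi(S_0\cup S)>m\bigr)\leq2^{(\chi(S_0)-m)/128}\prod_{\lambda\in\Lambda}\bigl(1+2^{-\chi(\lambda)/128}\bigr)\leq C\,2^{k/8-m/128}.
\end{equation}
If $\lambda\notin S_0\cup S$, then the groups of $\lambda$ contain at least $2^{\mu-5}$ coordinates at which $|D_\sigma X-y|$ is at least $\hs_\lambda\xi_\lambda/32$. By \eqref{eq:dil},
\[
\|\hs\,\xi\,\one_{\Lambda\setminus(S_0\cup S)}\|_F\leq32(2\kappa)^5\,\|D_\sigma X-y\|_F.
\]
Let $c\leq1/(32(2\kappa)^5)$. In view of \eqref{eq:bad}, the inequality $\|D_\sigma X-y\|_F\leq c\eps$ forces both $H_y$ and $\chi(S_0\cup S)>m$. These two events are independent. For sufficiently small $c$, the factor $(Cc)^k$ in \eqref{eq:head} absorbs the factor $2^{k/8}$ in \eqref{eq:tail}, so their intersection has probability at most $C2^{-m/128}/V_k(\eps)$. A union bound gives $\cN(c\eps/(2\kappa))\geq C^{-1}2^{m/128}V_k(\eps)$. It remains to take the supremum over $k$ and over $m<M(\eps)$.
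\end{proof}

\begin{lem}[Upper Bound]\label{lem:upper}
There is a $C_0>1$ such that $\cN(3\kappa^2\eps)\leq V(\eps)\,C_0^{M(\eps)}$ for all $\eps>0$.
\end{lem}

\begin{proof}
We may assume that $m\coloneqq M(\eps)$ is finite. Let $x\in B_E$, and rank the indices in each $\Delta_\nu$ by decreasing $|x_i|$. For $\lambda=(\nu,\mu)$ let $I_\lambda$ be the set of indices in $\Delta_\nu$ with rank in $[2^\mu,2^{\mu+1})$. These sets partition $\N$. We have $|I_\lambda|=2^\mu$ for $\mu<\nu$ and $|I_\lambda|=1$ for $\mu=\nu$. Put $\xi_\lambda\coloneqq\max_{i\in I_\lambda}|x_i|$. At least $2^{\mu-1}$ indices in $\Delta_\nu$ have rank in $(2^{\mu-1},2^\mu]$, and they satisfy $|x_i|\geq\xi_\lambda$. Hence $\|\xi\|_E\leq2\kappa$ by \eqref{eq:dil}. So there is a set $S$ with $\chi(S)\leq m$ such that $A\coloneqq\bigcup_{\lambda\in S}I_\lambda$ satisfies $|A|\leq m$ and
\begin{equation}\label{eq:rest}
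\|D_\sigma(x\one_{\N\setminus A})\|_F\leq\|\hs\,\xi\,\one_{\Lambda\setminus S}\|_F\leq2\kappa\eps.
\end{equation}
If $m=0$, then $A$ is empty and one ball suffices. So let $m\geq1$.

We count the sets $A$ that can occur. By \eqref{eq:cost} there are at most $2^m\prod_\lambda(1+2^{-\chi(\lambda)})\leq C2^m$ sets $S$. For each $I_\lambda$ there are at most $\binom{2^\nu}{|I_\lambda|}\leq e^{\chi(\lambda)}$ possibilities. In total there are at most $C(2e)^m$ sets $A$.

Fix such an $A$ with $j\coloneqq|A|\geq1$. By Lemma~\ref{lem:cubes}, the set $\{D_\sigma(x\one_A):x\in B_E\}$ is covered by $C^j$ boxes in $\R^A$ with side lengths $2\sigma_i/\varphi_E(j)$. Let $k$ be the number of $i\leq j$ with $\rho_j\sigma_i>\eps$. Each box is covered by at most
\[
\prod_{i\in A}2\max\Bigl\{1,\frac{\rho_j\sigma_i}{\eps}\Bigr\}\leq2^j\prod_{i=1}^k\frac{\rho_j\sigma_i}{\eps}\leq2^je^{\beta j}\,V(\eps)
\]
cubes of side length $2\eps/\varphi_F(j)$, where we used \eqref{eq:fund}. Each of these cubes lies in a translate of $\eps B_F$. Together with \eqref{eq:rest} we obtain a covering of $D_\sigma B_E$ by at most $C^mV(\eps)$ balls of radius $\kappa(\eps+2\kappa\eps)\leq3\kappa^2\eps$.
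\end{proof}

The gap between the two bases is closed by the following dichotomy.

\begin{lem}[Change of Radius]\label{lem:dich}
For every $L\in\N$ there is a $c_L\in(0,1)$, depending only on $L$ and $\kappa$, such that for all $\eps>0$ with $1\leq M(\eps)<\infty$ we have
\[
M(c_L\eps)\geq L\,M(\eps)\qquad\text{or}\qquad V(c_L\eps)\geq2^{LM(\eps)}\,V(\eps).
\]
\end{lem}

\begin{proof}
Put $m\coloneqq M(\eps)$ and $j\coloneqq\lceil m/16\rceil$, and let $d$ be the least integer with $2^d\geq4L$. We first show that
\begin{equation}\label{eq:reg}
\Omega_{m-1}\leq K\max\{\Omega_{Lm},\,\rho_j\sigma_j\}
\end{equation}
for some $K\geq1$ depending only on $L$ and $\kappa$.

Let $\|\xi\|_E\leq1$. Call a cell \emph{sparse} if $\nu-\mu\geq2d$. Sparse cells satisfy
\[
\chi(\nu,\mu+d)=2^{\mu+d}(\nu-\mu-d+1)\geq2^{d-1}\chi(\nu,\mu)\geq2L\,\chi(\nu,\mu).
\]
Define $\xi'_{(\nu,\mu+d)}\coloneqq\xi_{(\nu,\mu)}$ for sparse $(\nu,\mu)$, and let all other entries of $\xi'$ vanish. By \eqref{eq:dil} we have $\|\xi'\|_E\leq(2\kappa)^d$. Choose sets $S'$ and $S''$ of cost at most $Lm$ with
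\[
\|\hs\,\xi'\,\one_{\Lambda\setminus S'}\|_F\leq(2\kappa)^d\,\Omega_{Lm},\qquad
\|\hs\,\xi\,\one_{\Lambda\setminus S''}\|_F\leq\Omega_{Lm}.
\]
Let $S_1$ be the set of sparse cells $(\nu,\mu)$ with $(\nu,\mu+d)\in S'$, and let $S_2$ be the set of cells with $2^\nu<j$. Then $\chi(S_1)\leq m/2$, and $\chi(S_2)\leq8(j-1)<m/2$ by \eqref{eq:cost}. Hence $\chi(S_1\cup S_2)\leq m-1$.

We split the cells outside $S_1\cup S_2$ into three classes and bound the $F$-quasi-norm of $\hs\xi$ on each class. On the sparse cells it is at most $(2\kappa)^d\Omega_{Lm}$. On the non-sparse cells outside $S''$ it is at most $\Omega_{Lm}$. The remaining cells belong to $S''$ and satisfy $2^{\mu+2d}>2^\nu\geq j$. For them,
\[
\hs_\lambda|\xi_\lambda|\leq\frac{\sigma_j}{\varphi_E(2^\mu)}\leq(2\kappa)^{2d}\frac{\sigma_j}{\varphi_E(j)},
\]
and their multiplicities $2^\mu$ add up to at most $Lm\leq2^{d+2}j$. So on this class the quasi-norm is at most $(2\kappa)^{3d+2}\rho_j\sigma_j$. The quasi-triangle inequality now gives \eqref{eq:reg}.

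Since $\Omega_{m-1}>\eps$, we have $\Omega_{Lm}>\eps/K$ or $\rho_j\sigma_j>\eps/K$. Put $c_L\coloneqq e^{-\beta}2^{-16L}/K$. In the first case $M(c_L\eps)\geq M(\eps/K)>Lm$. In the second case Lemma~\ref{lem:gain} gives $V(c_L\eps)\geq2^{16Lj}V(\eps/K)\geq2^{Lm}V(\eps)$.
\end{proof}

\subsection{Optimality}

We can now show that the base of the exponential is irrelevant.

\begin{prop}\label{prop:main}
For every $b>1$ there is a $C\geq1$, depending only on $b$ and $\kappa$, such that
\[
\cN(C\eps)\leq V(\eps)\,b^{M(\eps)}\leq\cN(\eps/C)\qquad\text{for all }\eps>0.
\]
\end{prop}

\begin{proof}
Choose $L\in\N$ with $\min\{b,2\}^L\geq C_0$ and $2^{L/128}\geq C_1b$. If $1\leq M(\eps)<\infty$, then either alternative of Lemma~\ref{lem:dich} implies both
\begin{align*}
V(\eps)\,C_0^{M(\eps)}&\leq V(c_L\eps)\,b^{M(c_L\eps)},\\
V(\eps)\,b^{M(\eps)}&\leq V(c_L\eps)\max\bigl\{1,\ C_1^{-1}2^{M(c_L\eps)/128}\bigr\}.
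\end{align*}
For $M(\eps)\in\{0,\infty\}$ these inequalities hold by monotonicity. Combine the first one with Lemma~\ref{lem:upper} and the second one with Lemma~\ref{lem:lower}, and rescale $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Let $\Phi_n$ be the right-hand side of the assertion. We have $V(\eps)2^{M(\eps)}\leq n$ if and only if there is an integer $0\leq m\leq\log_2n$ with $\Omega_m\leq\eps$ and $V(\eps)\leq2^{-m}n$, that is, if and only if $\eps\geq\Phi_n$. By Proposition~\ref{prop:main} with $b=2$, it follows that $\cN(C\eps)\leq n$ for $\eps>\Phi_n$ and $\cN(\eps/C)>n$ for $\eps<\Phi_n$. Hence $\Phi_n/C\leq\eps_n(D_\sigma)\leq C\Phi_n$.
\end{proof}

For $E=\ell_p$ and $F=\ell_q$ with $p<q$ we have $\rho_k=k^{-1/s}$, so the two definitions of $v$ agree. Note also that $(w_m)_{m\geq1}$ is non-increasing and $w_1=\sigma_1$.

\begin{lem}\label{lem:w}
In the setting of Theorem~\ref{thm:less} we have $w_{2m+1}\leq\Omega_m$ and $\Omega_{98m}\leq2^{1/s}w_{m+1}$ for all $m\geq0$.
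\end{lem}

\begin{proof}
Since $\Omega_0=\sigma_1=w_1$, it suffices to prove $w_{2m}\leq\Omega_m$ and $\Omega_{49m}\leq2^{1/s}w_m$ for $m\geq1$.

Let $j\geq2m$, and choose $\nu$ with $j\in\Delta_\nu$. Then $\chi(\nu,\nu)=2^\nu>m$, so there is a least $\mu$ with $\chi(\nu,\mu)>m$. Testing with a $\xi$ supported on this single cell gives $\Omega_m\geq\sigma_j2^{-\mu/s}$. If $\mu\geq1$, then $2^{\mu-1}(\nu-\mu+2)\leq m$. In particular $2^{\mu-1}\leq m$, and therefore $\nu-\mu+2\geq\log_2(j/m)$. Thus $2^{-\mu}\geq\min\{1,\log_2(j/m)/(2m)\}$ in all cases, which proves $w_{2m}\leq\Omega_m$.

For the second inequality let $\|\xi\|_{\ell_p}\leq1$ and $\eta_\lambda\coloneqq2^{\mu/p}|\xi_\lambda|$, so that $\sum_\lambda\eta_\lambda^p\leq1$. With $l\coloneqq\lceil\log_2m\rceil$ put
\[
S_1\coloneqq\{\lambda:\nu+\mu\leq2l\},\qquad S_2\coloneqq\{\lambda:\eta_\lambda^p>\chi(\lambda)/m\}.
\]
Then $\chi(S_2)\leq m$. Grouping the cells of $S_1$ by $t=\nu-\mu$ gives
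\[
\chi(S_1)\leq2^{l+1}\sum_{t\geq0}(t+1)2^{-t/2}\leq48m.
\]
Let $\lambda\notin S_1\cup S_2$ and $j\coloneqq2^\nu$. Then $j>m$ and $\nu-\mu+1\leq2(\nu-l)\leq2\log_2(2j/m)$. Moreover, $2^{-\mu}\eta_\lambda^p\leq\min\{1,(\nu-\mu+1)/m\}$. Since $p/s+p/q=1$, we get
\[
2^{\mu/q}\,\hs_\lambda|\xi_\lambda|=\sigma_j\,(2^{-\mu}\eta_\lambda^p)^{1/s}\,\eta_\lambda^{p/q}\leq2^{1/s}w_m\,\eta_\lambda^{p/q}.
\]
Taking the $\ell_q$-quasi-norm over these cells yields $\Omega_{49m}\leq2^{1/s}w_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:less}]
Put $M_w(\eps)\coloneqq\min\{m\geq0:w_{m+1}\leq\eps\}$. Lemma~\ref{lem:w} gives $M_w(\eps)\leq2M(\eps)$ and $M(2^{1/s}\eps)\leq98M_w(\eps)$. Applying Proposition~\ref{prop:main} with $b=2^{1/98}$ and with $b=4$ we obtain
\begin{equation}\label{eq:sand}
\cN(C\eps)\leq V(\eps)\,2^{M_w(\eps)}\leq\cN(\eps/C)\qquad\text{for all }\eps>0.
\end{equation}
Here $C$ depends only on $\min\{1,p\}$, because we may take $\kappa=\max\{1,2^{1/p-1}\}$ and because $1/s\leq1/p$. Now \eqref{eq:less} follows exactly as in the proof of Theorem~\ref{thm:sym}.
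\end{proof}

For $p>q$ we argue directly, which gives the explicit constants.

\begin{proof}[Proof of Theorem~\ref{thm:greater}]
Fix $n$, write $t\coloneqq t_n$ and $T\coloneqq T_n$, and put
\[
\delta_i\coloneqq\min\{\sigma_i,t\},\qquad u_i\coloneqq\max\{1,\sigma_i/t\}.
\]
Then $\sigma_i=\delta_iu_i$, $\|\delta\|_{\ell_r}=T$, and $\delta_1=t>0$. Since $\sigma_k\to0$, the supremum in \eqref{eq:t} is attained. Therefore
\begin{equation}\label{eq:prod}
\prod_{i=1}^\infty u_i=\max_{k\geq0}\prod_{i=1}^k\frac{\sigma_i}{t}=n.
\end{equation}

\emph{Upper bound.} Put $a\coloneqq2^{1/\gamma}$, let $k$ be the number of $i$ with $u_i>a$, and let $B$ be the unit ball of $\ell_p^k$. Since $\|\cdot\|_{\ell_p}^\gamma$ is subadditive, $B+B\subseteq aB$. Take a maximal subset of $D_uB$ with mutual $\ell_p$-distances greater than $a^2$. The translates of $aB$ by its points are disjoint and lie in
\[
D_uB+aB\subseteq D_uB+D_uB\subseteq aD_uB.
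\]
Comparing volumes shows that there are at most $u_1\cdots u_k\leq n$ points; for $k=0$ we take the single point $0$. On the coordinates $i>k$ the operator $D_u$ has norm at most $a$. Hence $D_uB_{\ell_p}$ is covered by $n$ balls in $\ell_p$ of radius $(a^{2\gamma}+a^\gamma)^{1/\gamma}=6^{1/\gamma}$. Now apply $D_\delta:\ell_p\to\ell_q$, which has norm $T$ by H\"older's inequality.

\emph{Lower bound.} We omit all indices with $\sigma_i=0$. Put $\pi_i\coloneqq(\delta_i/T)^r$ and $\theta_i\coloneqq\pi_i/\pi_1$. Then $\sum_i\pi_i=1$ and $\theta_i\leq1$, and $\theta_i=1$ whenever $u_i>1$. Let $h\coloneqq\sum_i\theta_i=1/\pi_1$. Let $U_i$ be independent and uniform on $[-1,1]$, and put $X_i\coloneqq\pi_i^{1/p}U_i$. Then $X\in B_{\ell_p}$ and $\sigma_iX_i=T\pi_i^{1/q}u_iU_i$.

Fix $y\in\ell_q$ and $c>0$, and write $y_i=T\pi_i^{1/q}z_i$. If $\|D_\sigma X-y\|_{\ell_q}\leq cT$, then the inequality between power means gives $\sum_i\theta_i|u_iU_i-z_i|^\gamma\leq c^\gamma h$. For $\alpha\coloneqq1/(\gamma c^\gamma)$ we have
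\[
\mathbb E\,e^{-\alpha|u_iU_i-z_i|^\gamma}\leq\frac1{2u_i}\int_\R e^{-\alpha|x|^\gamma}\,\mathrm dx=\frac{\Gamma(1+1/\gamma)\,\gamma^{1/\gamma}\,c}{u_i}\leq\frac c{u_i},
\]
because $\Gamma(1+x)\leq x^x$ for $x\geq1$. Markov's inequality, Jensen's inequality for the concave functions $x\mapsto x^{\theta_i}$, and \eqref{eq:prod} yield
\[
\mathbb P\bigl(\|D_\sigma X-y\|_{\ell_q}\leq cT\bigr)\leq e^{h/\gamma}\prod_i\Bigl(\frac c{u_i}\Bigr)^{\theta_i}=\frac{(e^{1/\gamma}c)^h}{n}.
\]
For $c<e^{-1/\gamma}$ this is less than $1/n$, so $n$ balls of radius $cT$ cannot cover $D_\sigma B_{\ell_p}$. This proves \eqref{eq:greater}.

\emph{Proof of \eqref{eq:fischer}.} The sequences $u$ and $\delta$ are non-increasing, so $\tau_k\leq u_kT$ and $\delta_i\leq i^{-1/r}T$. For $i\leq k$ we obtain $\tau_k+k^{1/r}\sigma_i\leq2T(k/i)^{1/r}u_i$. By \eqref{eq:prod} and $k^k\leq e^kk!$, the product over $i\leq k$ is at most $(2e^{1/r}T)^kn$.
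\end{proof}

\subsection{Duality}

We use the following standard facts about a symmetric Banach space $E$ with the Fatou property, see \cite[Chapters~1 and~2]{BS}. The space $E'$ is of the same type, $E''=E$ with equal norms, and $\varphi_E(k)\varphi_{E'}(k)=k$. Moreover, averaging over disjoint finite sets of coordinates does not increase the norm. Consequently, for finite $\Lambda_0\subseteq\Lambda$, the norms $\|\cdot\|_E$ and $\|\cdot\|_{E'}$ on $\R^{\Lambda_0}$ are dual with respect to $\langle\xi,\zeta\rangle\coloneqq\sum_\lambda2^\mu\xi_\lambda\zeta_\lambda$.

\begin{proof}[Proof of Corollary~\ref{cor:dual}]
We mark the quantities belonging to $D_\sigma:F'\to E'$ with a prime. Then $\rho_k'=\rho_k$ and hence $V'=V$. We claim that $\Omega_{2m}\leq2\Omega'_m$ for all $m\geq0$.

Let $0<\eps<\Omega_{2m}$. Choose $\xi\geq0$ with $\|\xi\|_E\leq1$ and $\|\hs\,\xi\,\one_{\Lambda\setminus S}\|_F>\eps$ whenever $\chi(S)\leq2m$. Only finitely many sets $S$ are involved, so by the Fatou property we may assume that $\xi$ has finite support $\Lambda_0$. Let $\Theta$ be the compact convex set of all $\theta\in[0,1]^{\Lambda_0}$ with $\sum_\lambda\theta_\lambda\chi(\lambda)\leq m$. For $\theta\in\Theta$ the set $\{\lambda:\theta_\lambda>1/2\}$ has cost at most $2m$, and hence $\|(1-\theta)\hs\xi\|_F\geq\eps/2$. By the minimax theorem there is a $\zeta\in\R^{\Lambda_0}$ with $\|\zeta\|_{F'}\leq1$ and $\langle(1-\theta)\hs\xi,\zeta\rangle\geq\eps/2$ for all $\theta\in\Theta$. For $\chi(S)\leq m$ we take $\theta=\one_{S\cap\Lambda_0}$ and get
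\[
\|\hs\,\zeta\,\one_{\Lambda\setminus S}\|_{E'}\geq\langle\xi,\hs\,\zeta\,\one_{\Lambda\setminus S}\rangle\geq\eps/2.
\]
Thus $\Omega'_m\geq\eps/2$, which proves the claim.

The claim implies $M(2\eps)\leq2M'(\eps)$. Proposition~\ref{prop:main} with $\kappa=1$, applied with $b=2$ and with $b=4$, gives
\[
\cN(C\eps)\leq V(2\eps)\,2^{M(2\eps)}\leq V'(\eps)\,4^{M'(\eps)}\leq\cN'(\eps/C)
\]
with an absolute constant $C$. Hence $\eps_n(D_\sigma:E\to F)\leq C^2\eps_n(D_\sigma:F'\to E')$. The reverse inequality follows from $E''=E$ and $F''=F$.
\end{proof}

\appendix
\section{Conditions on Sequences}

Here we evaluate \eqref{eq:less} for particular sequences. We are in the setting of Theorem~\ref{thm:less}, and constants may depend on $p$, $q$, and $\sigma$. Condition \eqref{eq:vol} states that $w_m\preccurlyeq\rho_m\sigma_m$, where $\rho_m=m^{-1/s}$. The inequality $w_m\geq\rho_m\sigma_m$ always holds.

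\begin{proof}[Proof of Corollary~\ref{cor:cond}]
(i) By \eqref{eq:less} we always have $\eps_n(D_\sigma)\succcurlyeq v(n)$. Assume \eqref{eq:vol}. Then $w_m\to0$, so $m\coloneqq M_w(\eps)$ is finite for every $\eps>0$. If $m\geq1$, then $w_m>\eps$ and hence $\rho_m\sigma_m\geq\eps/C$. Lemma~\ref{lem:gain} gives $2^mV(\eps)\leq V(c\eps)$ for some $c\leq1$, and this is also true for $m=0$. By \eqref{eq:sand} we get $\cN(C\eps)\leq V(c\eps)$ for all $\eps>0$, and therefore $\eps_n(D_\sigma)\preccurlyeq v(n)$.

Conversely, assume $\eps_n(D_\sigma)\preccurlyeq v(n)$. Fix $m\geq1$ and $\eps>\rho_m\sigma_m$. Since $\rho$ and $\sigma$ are non-increasing, $V_k(\eps)\leq V_{k-1}(\eps)$ for $k\geq m$. Hence $V(\eps)=V_k(\eps)$ for some $k<m$, and $V(R\eps)\geq R^{-m}V(\eps)$ for all $R\geq1$. For $n\coloneqq\lceil V(\eps)\rceil$ we have $v(n)\leq\eps$, so the assumption gives $\cN(C\eps)\leq n\leq2V(\eps)$. By \eqref{eq:sand} there is an $R\geq1$, independent of $m$ and $\eps$, with
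\[
R^{-m}V(\eps)\,2^{M_w(R\eps)}\leq V(R\eps)\,2^{M_w(R\eps)}\leq2V(\eps).
\]
Thus $M_w(R\eps)\leq Km-1$ for $K\coloneqq\lceil\log_2R\rceil+2$. Letting $\eps\searrow\rho_m\sigma_m$ yields $w_{Km}\leq R\rho_m\sigma_m$. Finally, we split the supremum defining $w_m$ at $j=Km$. For $j\geq Km$ we use $\log_2(2j/m)\leq\log_2(2K)\log_2(2j/(Km))$ and find
\[
w_m\leq\bigl(K\log_2(2K)\bigr)^{1/s}\max\{\rho_m\sigma_m,\,w_{Km}\}\preccurlyeq\rho_m\sigma_m.
\]

(ii) Let $m_0\coloneqq\lfloor\log_2n\rfloor$. The lower bound $\eps_n(D_\sigma)\succcurlyeq w_{m_0+1}$ follows from \eqref{eq:less} and the monotonicity of $w$. By assumption there is an $\alpha\geq0$ with $\sigma_i\leq(2k/i)^\alpha\sigma_k$ for all $i\leq k$. Hence $(\sigma_1\cdots\sigma_k)^{1/k}\preccurlyeq\sigma_k$. Since $(2(m+1)/k)^{\alpha+1/s}2^{-m/k}$ is bounded for $1\leq k\leq m$, we obtain
\[
v(2^m)\preccurlyeq\sup_{k\geq1}\rho_k\sigma_k2^{-m/k}\preccurlyeq\rho_{m+1}\sigma_{m+1}\leq w_{m+1}.
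\]
Restricting the supremum in $w_{2m}$ to even $j$ shows that $w_m\preccurlyeq w_{2m}$. The choice $m=\lfloor m_0/2\rfloor$ in \eqref{eq:less} now gives $\eps_n(D_\sigma)\preccurlyeq w_{m+1}\preccurlyeq w_{2m+2}\leq w_{m_0+1}$.
\end{proof}

In view of Corollary~\ref{cor:cond} one might expect that $\max\{v(n),w_{\lfloor\log_2n\rfloor+1}\}$ gives the order of $\eps_n(D_\sigma)$ uniformly in $\sigma$. This is false.

\begin{ex}\label{ex}
For an integer $J\geq8$ let $\sigma_1\coloneqq2^J$, $\sigma_2=\dots=\sigma_J\coloneqq1$, and $\sigma_k\coloneqq0$ for $k>J$. Let $n\coloneqq J2^J$. Then $w_{\lfloor\log_2n\rfloor+1}=0$, and $v(n)=\max_{k\leq J}k^{-1/s}J^{-1/k}$ tends to $0$ as $J\to\infty$. On the other hand, if $2^m\geq J$, then $v(2^{-m}n)\geq2^m\sigma_1/n\geq1$. If $2^m<J$, then $m+1\leq\log_2(2J)\leq\sqrt{2J}$, and the term $j=J$ gives $w_{m+1}\geq2^{-1/s}$. By Theorem~\ref{thm:less}, $\eps_n(D_\sigma)$ is bounded below independently of $J$.
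\end{ex}

\end{document}
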